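\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\supp}{\operatorname{supp}}

\title{Lipschitz Stability in Quantitative Photoacoustics\\ with Two Illuminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the recovery of the diffusion and absorption coefficients of a medium from the energy it absorbs under two boundary illuminations.

We prove that the recovery is Lipschitz stable, on every smooth bounded domain in dimension $n\ge2$, for an open and dense set of pairs of positive illuminations. The quotient of the two internal data may have critical points. An explicit random pair, whose law does not involve the medium, gives a Lipschitz constant of order at most $\eps^{-4}$ with probability $1-\eps$. No deterministic pair can replace it when $n\geq3$: for every smooth pair, we construct a smooth medium at which Lipschitz stability in the uniform norm fails, however many derivatives of the data are used. For explicit deterministic pairs and smooth media, we obtain every H\"older exponent less than one.
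\end{abstract}

\section{Introduction}

In photoacoustic tomography, a light pulse heats a tissue and the resulting ultrasound is recorded outside the body. Inverting the wave equation gives a map of the absorbed energy. This map mixes the optical properties of the tissue with the distribution of the light, and quantitative photoacoustics aims to separate the two. We take the acoustic inversion for granted and work in the diffusive regime, where the unknowns are a diffusion coefficient and an absorption coefficient.

Bal and Uhlmann \cite{BU} proved that two illuminations determine both coefficients. They gave Lipschitz estimates for $2n$ illuminations in dimension $n$, and for two illuminations on strictly convex domains; see also \cite{BR}. Their illuminations are close to traces of complex geometrical optics solutions and therefore depend on the unknown medium. They asked for conditions that could be imposed in advance. The purpose of such illuminations is to prevent the quotient of the internal data from having critical points. On a simply connected planar domain, explicit boundary conditions achieve this \cite{Al}. When $n\ge3$, no boundary condition achieves it for all media \cite{ABD}.

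Two ways around this obstruction have been developed. The first accepts critical points and bounds their order by unique continuation. It yields H\"older stability with an unspecified exponent. This was done by Alessandrini, Di Cristo, Francini and Vessella \cite{ADFV}, for two illuminations with a unimodal ratio on a domain diffeomorphic to a ball, and by Bonnetier, Choulli and Triki \cite{BCT}, for two point sources. The second uses more illuminations, so that at each point some quotient has a nonzero gradient \cite{BU2,AC2,Alb}. In particular, Alberti, Cen and Zhou \cite{ACZ} obtain a H\"older estimate with high probability from sufficiently many random illuminations, when the coefficients are known near the boundary. They ask how few illuminations suffice. For other inverse problems with finite-dimensional unknowns, Lipschitz stability from one random experiment was recently proved in \cite{ASS}.

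We show that two illuminations, which is the least possible number, give Lipschitz stability with no condition on the shape of the domain. One illumination may be constant and the other an explicit random series. We also show that a fixed pair cannot serve all smooth media when $n\ge3$, although explicit pairs reach every H\"older exponent below one. Our smoothness assumptions are stronger than those of \cite{ADFV,BCT,ACZ}.

As in \cite{BR,ADFV}, we reduce the problem to a transport equation along the gradient of the quotient of the data. The use of characteristics for such equations goes back at least to Richter \cite{Ri} and to Chicone and Gerlach \cite{CG}. A characteristic may spend an arbitrarily long time near a critical point. However, the source term vanishes at that point, and this compensates for the delay when the point is nondegenerate. It is thus enough to avoid \emph{degenerate} critical points, which almost every illumination does.

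Section \ref{sec:main} contains the statements. The transport equation is studied in section \ref{sec:cond}, and section \ref{sec:diff} transfers the conclusions to the optical coefficients.

\section{Quantitative photoacoustics and main results}\label{sec:main}

Let $X\subset\R^n$, $n\ge2$, be a bounded connected open set with $C^\infty$ boundary. Norms are taken over $\bar X$ unless another set is indicated, and smooth means $C^\infty$ up to the boundary. A \emph{medium} is a pair $(D,\sigma)$ of positive functions on $\bar X$. An illumination $g_j$ produces the light intensity $u_j$ and the internal datum $d_j$ given by
\begin{equation}\label{eq:diff}
 -\nabla\cdot D\nabla u_j+\sigma u_j=0\ \text{ in }X,\qquad u_j=g_j\ \text{ on }\pa X,\qquad d_j=\sigma u_j .
\end{equation}
The inverse problem is the following.
\begin{center}
Given $g=(g_1,g_2)$, $d=(d_1,d_2)$ and $D_{|\pa X}$, find $D$ and $\sigma$ in $X$.
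\end{center}

Fix $0<\alpha<1$ and $M>0$, and set
\[
 \mathcal M=\big\{(D,\sigma):\ D,\sigma\ge M^{-1},\quad \|D\|_{C^{2,\alpha}}+\|\sigma\|_{C^{2,\alpha}}\le M\big\}.
\]
We denote by $\mathcal M_\infty$ any subset of $\mathcal M$ that is bounded in every $C^k$ norm. A pair $g$ is \emph{admissible} if $g_1,g_2\in C^{3,\alpha}(\pa X)$ and $g_1>0$. The data of a second medium $(\tilde D,\tilde\sigma)$ under the same illuminations are written $\tilde d$.

For a symmetric matrix $H$, let $\lambda(H)$ be the smallest absolute value of an eigenvalue. Let $\nu$ be the outer normal and $\nabla_T$ the tangential gradient on $\pa X$. For $w\in C^2(\bar X)$, define
\begin{equation}\label{eq:kappa}
 \kappa(w)=\min\Big\{1,\ \min_{\bar X}\big(|\nabla w|+\lambda(\nabla^2w)\big),\ \min_{\pa X}|\nabla w|,\ \min_{\pa X}\big(|\pa_\nu w|+|\nabla_T\pa_\nu w|\big)\Big\}.
\end{equation}
Thus $\kappa(w)>0$ means that the critical points of $w$ are interior and nondegenerate, and that the zeros of $\pa_\nu w$ are simple. The last condition is needed only for estimates on derivatives. Our first result bounds the Lipschitz constant in terms of $\kappa(d_2/d_1)$, a number that can be read off the data.

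\begin{theorem}\label{thm:lip}
Let $g$ be admissible, let $(D,\sigma)\in\mathcal M$, and suppose that $\kappa=\kappa(d_2/d_1)>0$.

\emph{(i)} For every $(\tilde D,\tilde\sigma)\in\mathcal M$,
\begin{equation}\label{eq:lip}
 \|D-\tilde D\|_{C^0}+\|\sigma-\tilde\sigma\|_{C^0}\le C\kappa^{-4}\|d-\tilde d\|_{C^{2,\alpha}}+C\|D-\tilde D\|_{C^0(\pa X)} .
\end{equation}
Here $C$ depends only on $X,\alpha,M$, a lower bound for $g_1$, and a bound for $\|g\|_{C^{3,\alpha}(\pa X)}$.

\emph{(ii)} Suppose also that $g$ is smooth and $(D,\sigma)\in\mathcal M_\infty$. For each $k$ there are $K$ and $C$ such that
\begin{equation}\label{eq:lipk}
 \|D-\tilde D\|_{C^k}+\|\sigma-\tilde\sigma\|_{C^k}\le C\|d-\tilde d\|_{C^K}
\end{equation}
for all $(\tilde D,\tilde\sigma)\in\mathcal M_\infty$ with $\tilde D=D$ on $\pa X$.
\end{theorem}

The hypothesis $\kappa>0$ can be met without knowing the medium. Let $(g_1,g_0)$ be any admissible pair and let $s>0$. Take independent random variables $\xi_\beta$, uniform on $[-1,1]$ and indexed by all multi-indices, and put
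\begin{equation}\label{eq:random}
 g_2(x)=g_0(x)+s\sum_{\beta}\xi_\beta\,\frac{x^\beta}{\beta!},\qquad x\in\pa X.
\end{equation}
The series converges in every $C^k$ norm, uniformly in $\xi$. For example, $g_1=g_0=1$ and $s=\frac12e^{-nR}$ give positive illuminations whenever $X\subset[-R,R]^n$.

\begin{theorem}\label{thm:random}
Let $g_2$ be given by \eqref{eq:random}. There is $C$, depending only on $X,\alpha,M,g_0,g_1,s$, such that the following holds for every $(D,\sigma)\in\mathcal M$ and $0<\eps<1$. With probability at least $1-\eps$, we have $\kappa(d_2/d_1)\ge\eps/C$ and
\[
 \|D-\tilde D\|_{C^0}+\|\sigma-\tilde\sigma\|_{C^0}\le C\eps^{-4}\|d-\tilde d\|_{C^{2,\alpha}}
\]
simultaneously for all $(\tilde D,\tilde\sigma)\in\mathcal M$ with $\tilde D=D$ on $\pa X$. In particular, Theorem \ref{thm:lip} applies almost surely.

Moreover, for fixed $(D,\sigma)$ and $g_1$, the functions $g_2$ with $\kappa(d_2/d_1)>0$ form an open dense set, both in $C^{3,\alpha}(\pa X)$ and in $C^\infty(\pa X)$.
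\end{theorem}

The exceptional illuminations depend on the medium. In fact, every smooth pair is exceptional for some medium, and Lipschitz stability itself then breaks down.

\begin{theorem}\label{thm:no}
Let $n\ge3$ and let $g$ be smooth and admissible. There are a smooth medium $(D,\sigma)$ and smooth media $(D^j,\sigma^j)\ne(D,\sigma)$ converging to it in $C^\infty$, with $D^j=D$ on $\pa X$, whose data satisfy
\[
 \lim_{j\to\infty}\frac{\|d^j-d\|_{C^K}}{\|D^j-D\|_{C^0}+\|\sigma^j-\sigma\|_{C^0}}=0\qquad\text{for every }K.
\]
\end{theorem}

For a suitable fixed pair, only the exponent one is lost. Call a smooth function on $\pa X$ \emph{nowhere flat} if at each point some tangential derivative of positive order is nonzero. Any Morse function on $\pa X$ is an example.

\begin{theorem}\label{thm:holder}
Let $g$ be smooth and admissible, with $g_2/g_1$ nowhere flat. For every $k$ and every $0<\theta<1$ there is $C$ such that
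\[
 \|D-\tilde D\|_{C^k}+\|\sigma-\tilde\sigma\|_{C^k}\le C\|d-\tilde d\|_{L^1}^{\theta}
\]
for all $(D,\sigma),(\tilde D,\tilde\sigma)\in\mathcal M_\infty$ with $\tilde D=D$ on $\pa X$.
\end{theorem}

Finally, the data in \eqref{eq:lip} cannot be measured with fewer than two derivatives.

\begin{proposition}\label{prop:two}
Let $(D,\sigma)$ be a smooth medium, let $g_1,g_2\in C^{1,\alpha}(\pa X)$ have arbitrary signs, and let $k\ge0$. There are smooth media $(D^j,\sigma^j)\to(D,\sigma)$ in $C^\infty$, equal to $(D,\sigma)$ near $\pa X$, such that $\|d^j-d\|_{C^{k+1,\alpha}}/\|D^j-D\|_{C^k}\to0$.
\end{proposition}

This matters when comparing with Theorem 2.4 in the arXiv version of \cite{BU}, where the estimate for two illuminations is stated with a loss of one derivative. Proposition \ref{prop:two} shows that this count has to be raised. We do not know whether $C^{2,\alpha}$ can be replaced by $C^2$ in \eqref{eq:lip}. The index $K$ that we obtain in \eqref{eq:lipk} depends on $(D,\sigma)$ and $g$, and the constant in Theorem \ref{thm:random} comes from a compactness argument.

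\section{Inverse Conductivity with Internal Data}\label{sec:cond}

Throughout this section, $a\in C^1(\bar X)$ is positive and $w\in C^3(\bar X)$ solves
\begin{equation}\label{eq:cond}
 \nabla\cdot a\nabla w=0\quad\text{in }X.
\end{equation}
We write $V=\nabla w\cdot\nabla$. The aim is to estimate a function $r$ in terms of its boundary values and of
\[
 f=Vr .
\]
In section \ref{sec:diff}, $w$ will be $d_2/d_1$ and $r$ the logarithm of the ratio of two conductivities.

\subsection{Orbits of the gradient field}

Extend $w$ to a compactly supported function on $\R^n$ with the same regularity, and let $\vp_t$ be the flow of $\nabla w$. Since $\frac{d}{dt}w(\vp_tx)=|\nabla w(\vp_tx)|^2$, all limit points of a bounded half-orbit are critical points of $w$. The first lemma is a form of Poincar\'e's recurrence argument.

\begin{lemma}\label{lem:exit}
If the critical set of $w$ in $\bar X$ has measure zero, then both half-orbits of almost every point of $X$ leave $\bar X$.
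\end{lemma}

\begin{proof}
Let $S$ be the compact set of points whose forward orbit stays in $\bar X$. Then $\vp_1(S)\subset S$. By \eqref{eq:cond} and Liouville's formula, $(a\circ\vp_1)\det\nabla\vp_1=a$ on $S$. Hence $S\setminus\vp_1(S)$ is null and
\[
 0=\int_S(w\circ\vp_1-w)\,a\,dx=\int_S\int_0^1|\nabla w(\vp_tx)|^2\,dt\,a\,dx .
\]
So almost every point of $S$ is critical, and $S$ is null. For backward orbits, replace $w$ by $-w$.
\end{proof}

In section \ref{sec:counter} we also need the standard solvability of non-trapping vector fields; compare \cite[\S6.4]{DH}.

\begin{lemma}\label{lem:solve}
Let $Z$ be a smooth vector field on $\R^n$ with complete flow $\phi_t$, let $\Sigma$ be compact, and let $F\in C^\infty(\R^n)$. Suppose that no orbit through $\Sigma\cap\supp F$ lies entirely in $\Sigma$. Then there is $\gamma\in C^\infty(\R^n)$ with $Z\cdot\nabla\gamma=F$ on $\Sigma$.
\end{lemma}

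\begin{proof}
Cover $\Sigma\cap\supp F$ by finitely many open sets $O_i$ such that $\phi_{T_i}(O_i)\cap\Sigma=\emptyset$ for some $T_i\in\R$. Write $F=\sum F_i$ on $\Sigma$ with $F_i\in C_c^\infty(O_i)$, and put $\gamma=\sum_i\int_0^{T_i}F_i\circ\phi_{-t}\,dt$. Then $Z\cdot\nabla\gamma=\sum_i(F_i-F_i\circ\phi_{-T_i})$, and each $F_i\circ\phi_{-T_i}$ vanishes on $\Sigma$.
\end{proof}

\subsection{Nondegenerate critical points and stability}

\begin{proposition}\label{prop:C0}
Suppose that $\kappa=\kappa(w)>0$. For every $r\in C^{1,\alpha}(\bar X)$,
\[
 \|r\|_{C^0}\le\|r\|_{C^0(\pa X)}+C\kappa^{-4}\|Vr\|_{C^{0,\alpha}},
\]
where $C$ depends only on $n$, $\alpha$ and a bound for $\|w\|_{C^3}$.
\end{proposition}

\begin{proof}
We first show that $f=Vr$ satisfies
\begin{equation}\label{eq:fsmall}
 |f(x)|\le\|f\|_{C^{0,\alpha}}\big(2|\nabla w(x)|/\kappa\big)^\alpha,\qquad x\in\bar X.
\end{equation}
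This is clear outside $G=\{x\in\bar X:|\nabla w(x)|\le\kappa/2\}$. By \eqref{eq:kappa}, $G$ is a compact subset of $X$ on which $|(\nabla^2w)^{-1}|\le2/\kappa$. For $x\in G$, follow the Newton flow
\[
 \dot y=-(\nabla^2w(y))^{-1}\nabla w(y),\qquad y(0)=x.
\]
We have $\nabla w(y(t))=e^{-t}\nabla w(x)$. The curve therefore stays in $G$, has length at most $2|\nabla w(x)|/\kappa$, and converges to a critical point. Since $f$ vanishes at that point, \eqref{eq:fsmall} follows.

Next we bound the integral of $|\nabla w|^\alpha$ along a nonconstant arc $\{\vp_tx:0\le t\le T\}\subset\bar X$, independently of $T$. Let $L\ge1$ bound $|w|$ and the operator norms of its first three derivatives. Write $p=\nabla w(\vp_tx)\ne0$ and $H=\nabla^2w(\vp_tx)$, so that $\dot p=Hp$. The function
\[
 \Phi(t)=|p|^{\alpha-2}\,p\cdot Hp
\]
satisfies $|\Phi|\le L^2$. By the Cauchy--Schwarz inequality,
\begin{align*}
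 \dot\Phi&=|p|^{\alpha-2}\big(2|Hp|^2+\nabla^3w(p,p,p)\big)-(2-\alpha)|p|^{\alpha-4}(p\cdot Hp)^2\\
 &\ge\alpha\lambda(H)^2|p|^\alpha-L|p|^{1+\alpha}.
\end{align*}
From $\lambda(H)+|p|\ge\kappa$ we get $\lambda(H)^2\ge\kappa^2-2\kappa|p|$, and so $\dot\Phi\ge\alpha\kappa^2|p|^\alpha-(L+2)|p|^{1+\alpha}$. Treating separately the cases where $|p|$ is smaller or larger than $\alpha\kappa^2/(2L+4)$, we obtain
\[
 \tfrac12\alpha\kappa^2|p|^\alpha\le\dot\Phi+C\kappa^{2\alpha-2}|p|^2 .
\]
Since $\int_0^T|p|^2dt=w(\vp_Tx)-w(x)\le2L$, integration gives
\begin{equation}\label{eq:length}
 \int_0^T|\nabla w(\vp_tx)|^\alpha\,dt\le C\kappa^{2\alpha-4}.
\end{equation}

By \eqref{eq:fsmall} and \eqref{eq:length}, $|r(\vp_Tx)-r(x)|\le C\kappa^{\alpha-4}\|f\|_{C^{0,\alpha}}$. There are finitely many critical points in $\bar X$, so Lemma \ref{lem:exit} shows that almost every $x$ is joined to $\pa X$ by such an arc. The proposition follows because $r$ is continuous.
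\end{proof}

\subsection{Stability of derivatives}

\begin{proposition}\label{prop:Ck}
Suppose that $w$ is smooth and $\kappa(w)>0$. For each $k$ there are $K$ and $C$ such that $\|r\|_{C^k}\le C\|Vr\|_{C^K}$ for all smooth $r$ vanishing on $\pa X$.
\end{proposition}

Near a saddle, we use high-order vanishing on the invariant manifolds to offset the growth of the derivatives of the flow. This device comes from the proofs of Sternberg's linearization theorem \cite{St}; see also \cite{GS}. On the invariant manifolds themselves we use the following lemma, which is proved after the proposition. We write $j^kU$ for the list of derivatives of $U$ of order at most $k$.

\begin{lemma}\label{lem:sink}
Let $Z$ be a smooth vector field on a closed ball $B$ centered at $0$. Suppose that $Z(0)=0$ and that, for some $c>0$, $v\cdot(\nabla Z)v\le-c|v|^2$ on $B$ for all vectors $v$. Let $P=Z\cdot\nabla+S$, where $S$ is a smooth matrix function. For all large $k$ there is $C$ such that every smooth vector function $U$ on $B$ satisfies
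\begin{align}
 \|U\|_{C^k(B)}&\le C\big(\|PU\|_{C^k(B)}+\|U\|_{C^0(\pa B)}\big),\label{eq:sink1}\\
 \|U\|_{C^k(B)}&\le C\big(\|PU\|_{C^k(B)}+|j^{k-1}U(0)|\big).\label{eq:sink2}
\end{align}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:Ck}]
Let $f=Vr$. We say that a function depending linearly on $r$ is \emph{controlled} on a set if each of its derivatives is bounded there by $C\|f\|_{C^K}$. Here $C$ and $K$ may depend on the order of the derivative, but not on $r$.

\emph{Step 1: the boundary.} Put $b=\pa_\nu w$. Near each of its zeros, $b$ can be used as a coordinate on $\pa X$. Hadamard's lemma therefore gives $\|U\|_{C^l(\pa X)}\le C\|bU\|_{C^{l+1}(\pa X)}$ for smooth $U$. Differentiate $Vr=f$ in boundary normal coordinates, $j-1$ times in the normal direction. This expresses $b\,\pa_\nu^jr$ on $\pa X$ in terms of $\pa_\nu^{j-1}f$ and tangential derivatives of the $\pa_\nu^ir$ with $i<j$. Since $r=0$ on $\pa X$, induction on $j$ shows that all derivatives of $r$ are controlled on $\pa X$.

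\emph{Step 2: propagation.} Differentiating $Vr=f$ gives a linear system of ordinary differential equations for $j^kr$ along each orbit. By Gronwall's lemma,
\begin{equation}\label{eq:gronwall}
 |j^kr(x)|\le e^{C_kT}\Big(|j^kr(\vp_{-T}x)|+\int_0^T|j^k(Vr)(\vp_{-t}x)|\,dt\Big)
\end{equation}
whenever the arc lies in $\bar X$. This holds for any smooth function $r$, with $C_k$ depending only on $k$ and $V$, and it holds in local coordinates as well.

Call a point \emph{good} if $r$ is controlled on a neighborhood of it in $\bar X$. Suppose that the backward orbit of $x$ leaves $\bar X$ or reaches a good point. Then the backward orbits of nearby points reach, in bounded time and within $\bar X$, either $\pa X$ or a fixed set where $r$ is controlled. By Step 1 and \eqref{eq:gronwall}, $x$ is good. A backward orbit that stays in $\bar X$ converges to one of the finitely many critical points. By compactness of $\bar X$, it thus suffices to prove that all critical points are good.

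We argue by induction on the critical values. Let $x_0$ be a critical point and suppose that all critical points with smaller values of $w$ are good. Then every point of $\{w<w(x_0)\}$ is good.

\emph{Step 3: the invariant manifolds.} The Hessian at $x_0$ is invertible, and it has trace zero by \eqref{eq:cond}. Hence $x_0$ is a saddle. The stable manifold theorem gives smooth coordinates $(y,z)\in\R^m\times\R^{n-m}$, centered at $x_0$, in which
\[
 V=A_+(y,z)y\cdot\pa_y-A_-(y,z)z\cdot\pa_z
\]
with $A_\pm(0)$ symmetric and positive definite. In a small box $Q=\{|y|\le\delta_1,\ |z|\le\delta_2\}$, orbits satisfy $\frac d{dt}|y|\ge c|y|$ and $\frac d{dt}|z|\le-c|z|$. We have $w(0,z)<w(x_0)$ for $z\ne0$. Taking $\delta_1$ much smaller than $\delta_2$, we may thus assume that the entrance face $E=\{|y|\le\delta_1,\ |z|=\delta_2\}$ lies in $\{w<w(x_0)\}$. Then $r$ is controlled on $E$.

Let $U_j(z)$ be the vector of the derivatives $\pa_y^\beta r(0,z)$ with $|\beta|=j$. Applying these derivatives to $Vr=f$ and setting $y=0$ gives
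\[
 -A_-(0,z)z\cdot\pa_zU_j+S_jU_j=F_j .
\]
Here $S_j$ is a smooth matrix determined by $V$, and $F_j$ is a linear expression in derivatives of $f$ and of $U_0,\dots,U_{j-1}$. If $\delta_2$ is small, Lemma \ref{lem:sink} applies on $\{|z|\le\delta_2\}$ for every $j$. By \eqref{eq:sink1} and induction, all derivatives of $r$ are controlled on $Q\cap\{y=0\}$, and in particular at $x_0$. Now exchange $y$ and $z$, replace $V$ by $-V$, and use \eqref{eq:sink2}. This shows that all derivatives of $r$ are controlled on $Q\cap\{z=0\}$.

\emph{Step 4: the whole box.} Fix $k$ and let $N>k$. Let $\Pi_y$ be Taylor expansion of degree $N$ in $y$ about $y=0$, and define $\Pi_z$ similarly. Put $r_1=(1-\Pi_y)(1-\Pi_z)r$. By Step 3, $r-r_1$ is controlled on $Q$. Hence $Vr_1$ is controlled on $Q$ and $r_1$ is controlled on $E$. The derivatives of $r_1$ and $Vr_1$ of order less than $N$ vanish on $\{y=0\}\cup\{z=0\}$. Taylor's formula gives, for some $C$ and $K$,
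\[
 |j^k(Vr_1)|\le C\|f\|_{C^K}\min(|y|,|z|)^{N-k}\ \text{ on }Q,\qquad
 |j^kr_1|\le C\|f\|_{C^K}|y|^{N-k}\ \text{ on }E.
\]
The backward orbit of a point of $Q$ with $z\ne0$ stays in $Q$ until it reaches $E$, at a time $-T$. At time $-t$ it satisfies $|y|\le e^{-ct}$ and $|z|\le e^{-c(T-t)}$. So $\min(|y|,|z|)\le e^{-cT/2}$ on the whole arc, and \eqref{eq:gronwall} bounds $|j^kr_1|$ at the given point by
\[
 C\|f\|_{C^K}(1+T)\,e^{C_kT-c(N-k)T/2}.
\]
Since $C_k$ is independent of $N$, we can choose $N$ so that this is bounded uniformly in $T$. The bound extends to $z=0$ by continuity. Thus $x_0$ is good.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sink}]
Let $s_0$ be the maximum of the operator norm of $S$, and take $k\ge2$ with $ck>s_0$. Let $Y=\nabla^kU$ be the full tensor of derivatives of order $k$, with its Euclidean norm. In $\nabla^k(PU)$, the matrix $\nabla Z$ acts once on each of the $k$ indices of $Y$. Therefore
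\[
 Y\cdot\nabla^k(PU)\le\tfrac12Z\cdot\nabla|Y|^2-(ck-s_0)|Y|^2+C|Y|\,\|U\|_{C^{k-1}(B)} .
\]
The forward flow $\phi_t$ of $Z$ satisfies $|\phi_tz|\le e^{-ct}|z|$ and preserves $B$. So $Z\cdot\nabla|Y|^2\le0$ at a maximum point of $|Y|$, and
\begin{equation}\label{eq:apriori}
 \|U\|_{C^k(B)}\le C\big(\|PU\|_{C^k(B)}+\|U\|_{C^{k-1}(B)}\big).
\end{equation}

Suppose that \eqref{eq:sink1} or \eqref{eq:sink2} fails. Take a sequence with $C^k$ norm one along which the right-hand side, without the constant, tends to zero. A subsequence converges in $C^{k-1}$ to a solution of $PU=0$, and $U\ne0$ by \eqref{eq:apriori}. Along orbits, $\dot U=-SU$. In the first case $U=0$ on $\pa B$. Every nonconstant backward orbit meets $\pa B$, so $U=0$. In the second case $|U(z)|\le C|z|^k$, and
\[
 |U(z)|\le e^{s_0t}|U(\phi_tz)|\le Ce^{(s_0-ck)t}\to0\quad\text{as }t\to\infty.
\]
Both cases contradict $U\neq0$.
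\end{proof}

\subsection{Random boundary conditions}

Let $\mathcal A=\{a:\ a\ge\Lambda^{-1},\ \|a\|_{C^{2,\alpha}}\le\Lambda\}$, which is compact in $C^{1,\alpha}(\bar X)$.

\begin{proposition}\label{prop:prob}
Let $a\in\mathcal A$, and let $w$ solve \eqref{eq:cond} with boundary values $g_2/g_1$, where $g_2$ is given by \eqref{eq:random}. Then $\mathbb P(\kappa(w)<t)\le Ct$ for $0<t<1$, with $C$ depending only on $X,\alpha,\Lambda,g_0,g_1,s$.
\end{proposition}

Generic nondegeneracy of critical points is a classical theme for elliptic equations \cite{Uh}. Runge approximation was used to prescribe derivatives of solutions in \cite{BU2}, and was combined with random boundary values in \cite{Alb}. The covering argument below is the usual quantitative form of Bulinskaya's lemma on random fields.

We use the Runge property in the following form \cite{Lax}, \cite[Chapter 7]{AC}. If $B\Subset\Omega$ are open balls and $a$ is positive and Lipschitz on $\bar\Omega$, then every $H^1(B)$ solution of $\nabla\cdot a\nabla W=0$ is a limit in $L^2(B)$ of $H^1(\Omega)$ solutions.

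\begin{proof}
Let $\mathcal S$ be the space of symmetric matrices of trace zero, and put
\[
 JW(x)=\big(\nabla W(x),\ \nabla^2W(x)-\tfrac1n\Delta W(x)\,\mathrm{Id}\big)\in\R^n\times\mathcal S .
\]
Let $w_\beta$ solve \eqref{eq:cond} with boundary values $x^\beta/g_1$.

\emph{Step 1: for each $x_0\in\bar X$, the vectors $Jw_\beta(x_0)$ span $\R^n\times\mathcal S$.} Extend $a$ to a positive $C^{2,\alpha}$ function on $\bar\Omega$, where $\Omega$ is an open ball containing $\bar X$. For a harmonic polynomial $h$ of degree at most two, solve $\nabla\cdot(a(x_0+\rho y)\nabla W_\rho)=0$ in $\{|y|<1\}$ with boundary values $h$. By Schauder estimates, $W_\rho\to h$ in $C^2$ as $\rho\to0$. The vectors $Jh(0)$ fill $\R^n\times\mathcal S$. After scaling back, we see that $W\mapsto JW(x_0)$ maps the solutions in a small ball around $x_0$ onto $\R^n\times\mathcal S$.

A dense subspace of a finite-dimensional space is the whole space. By the Runge property and interior estimates, the map is therefore onto for solutions in $\Omega$ as well. Such a solution $W$ belongs to $C^3(\bar X)$, so $g_1W_{|\pa X}$ is a limit of polynomials in $C^3(\pa X)$. By the global Schauder estimate, $W$ is a limit in $C^2(\bar X)$ of linear combinations of the $w_\beta$. This proves the claim.

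\emph{Step 2: the law of $Jw(x_0)$.} Each $Jw_\beta(x_0)$ is continuous in $(a,x_0)$ on the compact set $\mathcal A\times\bar X$. We can thus cover this set by finitely many open sets, on each of which a fixed finite family of the $Jw_\beta(x_0)$ is a basis with determinant bounded away from zero. Now $w$ is the sum of a deterministic function and $s\sum\xi_\beta w_\beta/\beta!$. Conditioning on the $\xi_\beta$ outside the chosen family shows that $Jw(x_0)$ has a density bounded by $C$, uniformly in $a$ and $x_0$. Also, $\|w\|_{C^3}\le C$ for all $\xi$.

\emph{Step 3: estimates at one point.} Write $Jw(x_0)=(p,H_0)$. We claim that
\begin{align*}
 \mathbb P\big(|\nabla w|+\lambda(\nabla^2w)\le t\text{ at }x_0\big)&\le Ct^{n+1},&&x_0\in\bar X,\\
 \mathbb P\big(|\nabla w|\le t\text{ at }x_0\big)&\le Ct^{n},&&x_0\in\pa X,\\
 \mathbb P\big(|\pa_\nu w|+|\nabla_T\pa_\nu w|\le t\text{ at }x_0\big)&\le Ct^{n},&&x_0\in\pa X.
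\end{align*}
The second bound follows at once from Step 2. In the first event, $|p|\le t$ and $\lambda(H_0)\le Ct$, because $|\Delta w|\le C|\nabla w|$. Under Lebesgue measure on $\mathcal S$, the eigenvalues $\mu_i$ have the locally bounded density $c\prod_{i<j}|\mu_i-\mu_j|$ on the hyperplane $\sum\mu_i=0$. So $\{|H_0|\le C,\ \lambda(H_0)\le Ct\}$ has measure $O(t)$, which gives the first bound. For the third, let $\tau_1,\dots,\tau_{n-1}$ be an orthonormal tangent basis. Then
\[
 \pa_\nu w=\nu\cdot p,\qquad \pa_{\tau_i}\pa_\nu w=\nu\cdot H_0\tau_i+p\cdot\pa_{\tau_i}\nu .
\]
The event confines $\nu\cdot p$ to an interval of length $2t$. For given $p$, it confines each of the $n-1$ off-diagonal entries $\nu\cdot H_0\tau_i$ to such an interval. This proves the claim.

\emph{Step 4: covering.} The three functions minimized in \eqref{eq:kappa} have Lipschitz constants at most $C$. Choose a $t$-net of $\bar X$ with $O(t^{-n})$ points and a $t$-net of $\pa X$ with $O(t^{1-n})$ points. If $\kappa(w)<t$, one of the events of Step 3, with $Ct$ in place of $t$, occurs at a point of the corresponding net. The sum of their probabilities is $O(t)$.
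\end{proof}

\subsection{Critical points of finite order}

The next proposition follows the scheme of \cite{Al,ADFV}, in which an estimate with weight $|\nabla w|^2$ is combined with a bound on the order of vanishing. The gain in the exponent comes from the Gagliardo--Nirenberg inequalities. They imply that, on any bounded subset of $C^\infty(\bar X)$,
\begin{equation}\label{eq:interp}
 \|U\|_{C^k}\le C_{k,\eta}\|U\|_{L^1}^{1-\eta}\qquad\text{for all }k\text{ and }0<\eta<1.
\end{equation}

\begin{proposition}\label{prop:holder}
Let $a\ge\Lambda^{-1}$ and $r$ range over bounded subsets of $C^\infty(\bar X)$, with $r=0$ on $\pa X$. Let $w$ solve \eqref{eq:cond} with fixed, nowhere flat boundary values. For every $0<\theta<1$ there is $C$ such that $\|r\|_{C^0}\le C\|Vr\|_{C^0}^\theta$.
\end{proposition}

\begin{proof}
The field $\nabla w$ does not vanish to infinite order at any point of $\bar X$. On $\pa X$ this follows from the hypothesis. In $X$ it follows from strong unique continuation \cite{Ar}, since $w$ is not constant. Bounded sets in $C^\infty(\bar X)$ have compact closure. Hence there are $N$ and $c>0$, independent of $a$, with $|j^N\nabla w|\ge c$ on $\bar X$.

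For $x_0\in\bar X$ and small $\rho$, the set $X\cap B_\rho(x_0)$ contains a ball of radius $c\rho$. By scaling and the equivalence of norms on polynomials, the Taylor polynomial of $\nabla w$ of degree $N$ at $x_0$ has mean square at least $c\rho^{2N}$ on this ball. The remainder is $O(\rho^{N+1})$. Thus, with uniform $c$ and $\rho_0$,
\begin{equation}\label{eq:lower}
 \int_{X\cap B_\rho(x_0)}|\nabla w|^2dx\ge c\rho^{n+2N},\qquad 0<\rho\le\rho_0 .
\end{equation}

Let $m=\|r\|_{C^0}=|r(x_0)|>0$. Testing \eqref{eq:cond} with $wr^2$ gives
\[
 \int_Xa|\nabla w|^2r^2\,dx=-2\int_Xawr\,Vr\,dx\le Cm\|Vr\|_{C^0}.
\]
By \eqref{eq:interp}, $\|r\|_{C^1}\le Cm^{1-\eta}$. So $|r|\ge m/2$ on $X\cap B_\rho(x_0)$ for $\rho=c_\eta m^\eta\le\rho_0$. Then \eqref{eq:lower} yields $m^{1+\eta(n+2N)}\le C\|Vr\|_{C^0}$, and it remains to take $\eta$ small.
\end{proof}

\subsection{Construction of an unstable conductivity}\label{sec:counter}

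\begin{proposition}\label{prop:counter}
Let $n\ge3$. For any smooth boundary values there are a smooth $a>0$ and functions $r_j\in C_c^\infty(X)$ such that the solution $w$ of \eqref{eq:cond} satisfies
\[
 \|r_j\|_{C^0}=1,\qquad\nabla w\cdot\nabla r_j\to0\ \text{ in }C^\infty(\bar X).
\]
\end{proposition}

We first build $w$ and then find $a=e^\gamma$ from
\begin{equation}\label{eq:real}
 \nabla w\cdot\nabla\gamma=-\Delta w ,
\end{equation}
as in the work of Briane, Milton and Treibergs on realizable electric fields \cite{BMT}. The function $w$ has a flat critical point, near which a small source generates a large $r$. A mirror image of this point brings $r$ back to zero before the orbits reach the boundary.

\begin{proof}
Write $x=(\zeta,z)$, with $\zeta=(x',y)\in\R^{n-2}\times\R$ and $z\in\R$. Put
\[
 q(\zeta)=|x'|^2-(n-2)y^2,\qquad Q_1=\{|\zeta|\le1,\ |z|\le1\}.
\]
The quadratic form $q$ is harmonic and nondegenerate. Choose $h\in C^\infty(\R)$ vanishing to infinite order at $0$, with $h'(z)>0$ for $z\ne0$ and $h(z)=z$ for $|z|\ge\frac12$. In any dimension, $\chi$ denotes a smooth function with values in $[0,1]$, supported in the open unit ball and equal to $1$ near the origin.

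\emph{Step 1: a function with one critical point.} Let
\[
 w_1=\chi(\zeta)h(z)+(1-\chi(\zeta))z+\eps\chi(\zeta)\chi(z)q(\zeta).
\]
Then $\pa_zw_1=\chi(\zeta)h'+1-\chi(\zeta)+\eps\chi(\zeta)\chi'(z)q$. Fix $\eps>0$ so small that this is positive for $z\in\supp\chi'$. It then vanishes only where $z=0$ and $\chi(\zeta)=1$. At such points $\nabla\chi(\zeta)=0$, so $\nabla_\zeta w_1=\eps\nabla q$. Hence the origin is the only critical point of $w_1$. Near it, $w_1=h+\eps q$.

By Borel's argument, the series
\[
 b(y,z)=\sum_{j\ge1}\frac{(-1)^j}{(2j)!}\,h^{(2j)}(z)\,y^{2j}\chi(y/\delta_j)
\]
converges in $C^\infty$ if $\delta_j\to0$ fast enough. Its sum is $y^2z^2$ times a smooth function, and $E=\Delta(h+b)$ vanishes to infinite order on $\{y=0\}$. Put $w_2=w_1+\chi(x/\delta)b$ with $\delta$ small. The $\zeta$-gradient of the added term is $O(\delta^2|y|)$, which is smaller than $\eps|\nabla q|$ for $\zeta\ne0$. Its full gradient vanishes on $\{\zeta=0\}$. So the origin is also the only critical point of $w_2$. Moreover, $w_2=z$ outside a compact subset of the interior of $Q_1$. Near the origin,
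\[
 w_2=\eps|x'|^2+W(y,z),\qquad W=h+b-\eps(n-2)y^2,\qquad\Delta w_2=E .
\]

\emph{Step 2: a conductivity for $w_2$.} On a small square $\{|y|,|z|\le\delta_0\}$ we have $y\,\pa_yW\le-cy^2$. The forward flow $\phi_t$ of the planar field $Z=(\pa_yW,\ \chi(z/\delta_0)\pa_zW)$ preserves this square and contracts $y$ exponentially. Each derivative of $\phi_t$ grows at most exponentially in $t$, while each derivative of $E$ decays along the flow faster than any exponential. Therefore
\[
 \gamma_0=\int_0^\infty E\circ\phi_t\,dt
\]
is smooth on the square and satisfies $Z\cdot\nabla\gamma_0=-E$. Viewed as a function of $x$, it solves \eqref{eq:real} for $w_2$ near the origin. Cut it off to obtain a function on $\R^n$ with the same property. The only bounded complete orbit of $\nabla w_2$ is the origin. So Lemma \ref{lem:solve} applies to $F=-\Delta w_2-\nabla w_2\cdot\nabla\gamma_0$ on $\Sigma=2Q_1$. Adding the result to $\gamma_0$ gives a smooth solution $\gamma_2$ of \eqref{eq:real} for $w_2$ on $2Q_1$.

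\emph{Step 3: amplification.} We claim that every forward orbit of $\nabla w_2$ starting in $\{z>0\}$ stays there and satisfies $z\to\infty$. On $\{z=0\}$ we have $\pa_zw_2=1-\chi(\zeta)\ge0$. Hence $\dot z\ge-Cz$ for $z\ge0$, and $z$ stays positive. Once outside $Q_1$, the orbit moves upward with unit speed. If it stayed in $Q_1$, it would converge to the origin. Then $y$ would decay exponentially, and $\dot z=h'+\pa_zb\ge-Cy^2z$ would keep $z$ away from zero. This contradiction proves the claim.

For small $\rho>0$, let $\vp_t$ be the flow of $\nabla w_2$ and put
\[
 f_\rho(\zeta,z)=\chi\big(2(\zeta,z-\rho)/\rho\big),\qquad R_\rho=\int_0^\infty f_\rho\circ\vp_{-t}\,dt .
\]
By the claim and compactness, the orbits from $\supp f_\rho$ pass any given height in bounded time. So $R_\rho$ is smooth and $\nabla w_2\cdot\nabla R_\rho=f_\rho$. It is supported in $\{|\zeta|\le1,\ z\ge0\}$ and is independent of $z$ for $z\ge1$. The axis $\{\zeta=0\}$ is invariant, and $\dot z=h'(z)$ on it. Since $h$ is flat at $0$,
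\begin{equation}\label{eq:amplify}
 R_\rho(0,2)=\int\frac{f_\rho(0,z)}{h'(z)}\,dz\ge c_N\rho^{-N}\ \text{ for every }N,\qquad\|f_\rho\|_{C^K(\R^n)}\le C_K\rho^{-K}.
\end{equation}

\emph{Step 4: reflection.} For $z\le0$, set
\[
 w_3(\zeta,z)=w_2(\zeta,z+2)-2,\qquad\gamma_3(\zeta,z)=\gamma_2(\zeta,z+2),\qquad r_\rho(\zeta,z)=R_\rho(\zeta,z+2).
\]
Extend $w_3$ to be odd in $z$, and $\gamma_3$ and $r_\rho$ to be even. For $-1\le z\le0$ we have $w_3=z$, and $\gamma_3$ and $r_\rho$ do not depend on $z$. So the extensions are smooth. Let $Q=\{|\zeta|\le1,\ |z|\le3\}$. Then $w_3=z$ outside a compact subset of the interior of $Q$, the pair $(w_3,\gamma_3)$ solves \eqref{eq:real} near $Q$, and $\supp r_\rho\subset Q$. By \eqref{eq:amplify},
\begin{equation}\label{eq:ratio}
 \|\nabla w_3\cdot\nabla r_\rho\|_{C^K(Q)}\big/\|r_\rho\|_{C^0(Q)}\to0\quad\text{as }\rho\to0,\text{ for every }K.
\end{equation}

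\emph{Step 5: insertion into $X$.} If the boundary values are constant, then $\nabla w=0$ and the proposition is trivial. Otherwise, let $w_0$ be their harmonic extension. By Lemma \ref{lem:exit}, there is a point of $X$ whose two half-orbits under $\nabla w_0$ both leave $\bar X$. After a rigid motion and an affine change of the values of $w_0$, this point is the origin and $w_0=z+O(|x|^2)$. Let $B\subset X$ be a closed ball of small radius $\tau$ around it, so that all half-orbits of $\nabla w_0$ from $B$ leave $\bar X$.

The function $w_0+\chi(x/\tau)(z-w_0)$ has no critical point in $B$ and equals $z$ near the origin. For $\tau'$ much smaller than $\tau$, replace it on $Q'=\tau'Q$ by $\tau'w_3(x/\tau')$, and call the resulting smooth function $w$. Choose a smooth $\gamma_*$, supported in $B$ and equal to $\gamma_3(x/\tau')$ near $Q'$. In $X$, the function $F=-\Delta w-\nabla w\cdot\nabla\gamma_*$ is supported in $B\setminus Q'$. We extend it by zero.

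We check that the orbit of any $x\in B\setminus Q'$ under $\nabla w$ leaves $\bar X$. Suppose that $w(x)\ge0$; the other case is the same with time reversed. Near $\pa Q'$ we have $w=z$, so orbits enter $Q'$ only through its bottom face, where $w<0$. Thus the forward orbit of $x$ avoids $Q'$. If it stayed in $\bar X$, its limit points would be critical points outside $B$, and there would be a last time at which it meets $B$. From then on it would be an orbit of $\nabla w_0$ starting in $B$, and such orbits leave $\bar X$.

Lemma \ref{lem:solve} now gives a smooth $\gamma$ with $\nabla w\cdot\nabla\gamma=F$ on $\bar X$. Then $w$ solves \eqref{eq:cond} for $a=e^{\gamma_*+\gamma}$ and has the prescribed boundary values. By \eqref{eq:ratio}, the functions $r_\rho(x/\tau')$, normalized in $C^0$, have the required properties as $\rho\to0$.
\end{proof}

\section{Inverse Diffusion with Two Internal Data}\label{sec:diff}

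We recall the reduction used in \cite{BR,ADFV}. Let $g$ be admissible and $(D,\sigma)\in\mathcal M$. Schauder theory \cite[Chapter 6]{GT} bounds $u_1$ and $u_2$ in $C^{3,\alpha}(\bar X)$. Comparison with a subsolution $ce^{\ell x_1}$, with $\ell$ large and $c$ small, gives a uniform positive lower bound for $u_1$. Set
\[
 w=\frac{d_2}{d_1}=\frac{u_2}{u_1},\qquad a=Du_1^2,\qquad v=\frac1{u_1}.
\]
Then $a\in\mathcal A$ for a uniform $\Lambda$, and $w$ is uniformly bounded in $C^{3,\alpha}$. From $a\nabla w=D(u_1\nabla u_2-u_2\nabla u_1)$ and $a\nabla v=-D\nabla u_1$ we get
\begin{equation}\label{eq:red}
 \nabla\cdot a\nabla w=0,\qquad-\nabla\cdot a\nabla v=d_1,\qquad D=av^2,\qquad\sigma=d_1v ,
\end{equation}
with $w=g_2/g_1$ and $v=1/g_1$ on $\pa X$.

For a second medium, put $r=\log(\tilde a/a)$. On $\pa X$ we have $r=\log(\tilde D/D)$ and $\tilde v=v$. Subtracting the equations for the two media gives
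\begin{align}
 \nabla w\cdot\nabla r&=\Delta(w-\tilde w)+\nabla\log\tilde a\cdot\nabla(w-\tilde w),\label{eq:r}\\
 -\nabla\cdot\tilde a\nabla(\tilde v-v)&=\tilde d_1-d_1+\nabla\cdot\big((\tilde a-a)\nabla v\big).\label{eq:v}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
The $L^\infty$ estimate \cite[Theorem 8.16]{GT}, applied to \eqref{eq:v}, bounds $\|\tilde v-v\|_{C^0}$ by $C(\|\tilde a-a\|_{C^0}+\|\tilde d_1-d_1\|_{C^0})$. With \eqref{eq:red}, this gives
\begin{equation}\label{eq:back}
 \|D-\tilde D\|_{C^0}+\|\sigma-\tilde\sigma\|_{C^0}\le C\big(\|r\|_{C^0}+\|d-\tilde d\|_{C^0}\big).
\end{equation}
By \eqref{eq:r}, $\|Vr\|_{C^{0,\alpha}}\le C\|d-\tilde d\|_{C^{2,\alpha}}$. Part (i) now follows from Proposition \ref{prop:C0}.

For part (ii), Proposition \ref{prop:Ck} and \eqref{eq:r} give $\|\tilde a-a\|_{C^{k+2}}\le C\|d-\tilde d\|_{C^K}$ for some $K\ge k+2$. Schauder estimates for \eqref{eq:v} give the same bound for $\|\tilde v-v\|_{C^k}$, and \eqref{eq:red} concludes the proof.
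\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
The functions \eqref{eq:random} are uniformly bounded in $C^{3,\alpha}(\pa X)$. So the first assertion follows from Proposition \ref{prop:prob} and Theorem \ref{thm:lip}(i). The condition $\kappa>0$ is open because $\kappa(w)$ is continuous in $w\in C^2(\bar X)$. It is dense because, for every $g_0$ and every $s>0$, it holds for almost all of the functions \eqref{eq:random}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
Every smooth $a>0$ comes from a medium. Indeed, solve the first two equations of \eqref{eq:red} with $d_1=1$ and the stated boundary values. Then $v>0$ by the maximum principle. For $D=av^2$ and $\sigma=v$, the solutions of \eqref{eq:diff} are $1/v$ and $w/v$, so the data are $d=(1,w)$. In particular, the datum $d_1$ alone does not determine the medium.

Take $a$ and $r_j$ from Proposition \ref{prop:counter}, for the boundary values $g_2/g_1$. The solution of \eqref{eq:cond} with conductivity $ae^{tr_j}$ is differentiable in $t$ in every $C^K$ norm. Its derivative $\dot w_j$ at $t=0$ solves
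\[
 \nabla\cdot a\nabla\dot w_j=-a\nabla w\cdot\nabla r_j\ \text{ in }X,\qquad\dot w_j=0\ \text{ on }\pa X,
\]
so $\dot w_j\to0$ in $C^\infty$. Let $(D,\sigma)$ and $(D^j,\sigma^j)$ be the media associated with $a$ and $ae^{t_jr_j}$. They agree on $\pa X$. Choose $t_j>0$ so small that
\[
 \|t_jr_j\|_{C^j}+\big\|t_j^{-1}(d^j-d)-(0,\dot w_j)\big\|_{C^j}\le1/j .
\]
Then $(D^j,\sigma^j)\to(D,\sigma)$ and $t_j^{-1}(d^j-d)\to0$ in $C^\infty$. On the other hand,
\[
 \log\big(D^j/(\sigma^j)^2\big)-\log\big(D/\sigma^2\big)=t_jr_j ,
\]
and hence $\|D^j-D\|_{C^0}+\|\sigma^j-\sigma\|_{C^0}\ge ct_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
For media in $\mathcal M_\infty$, the functions $a$, $r$ and $d$ are bounded in $C^\infty(\bar X)$. Proposition \ref{prop:holder}, \eqref{eq:r} and \eqref{eq:back} give $\|D-\tilde D\|_{C^0}+\|\sigma-\tilde\sigma\|_{C^0}\le C\|d-\tilde d\|_{C^2}^{1-\eta}$ for every $0<\eta<1$. Applying \eqref{eq:interp} to the differences of the coefficients and of the data gives the theorem with $\theta=(1-\eta)^3$.
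\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
If both illuminations vanish, the statement is trivial. Otherwise we may assume that $u_1$ has no zero in some ball $B\Subset X$. After replacing $B$ by a smaller ball, $u_2/u_1$ is either constant or free of critical points in $B$. In both cases, shrinking $B$ again, we find a smooth $I$ with $\nabla I\ne0$ and $\nabla I\cdot\nabla(u_2/u_1)=0$. Thus $\nabla I\cdot\nabla u_l=bu_l$ for $l=1,2$, with the same smooth function $b$. Take a nonzero $\chi\in C_c^\infty(B)$ and, for large $N$, put
\[
 r=\chi\sin(NI),\qquad\psi=\frac{\chi b\cos(NI)}{N|\nabla I|^2}.
\]

Consider the media $D_t=D(1+t(r-2\psi))$ and $\sigma_t=\sigma(1-t\psi)$, and let a dot denote the derivative at $t=0$. Then $\|\dot D\|_{C^k}\ge cN^k$. Write $\dot u_l=\psi u_l+\omega_l$, so that $\dot d_l=\sigma\omega_l$ and $\omega_l=0$ on $\pa X$. Differentiating \eqref{eq:diff} gives
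\[
 -\nabla\cdot D\nabla\omega_l+\sigma\omega_l=D\nabla r\cdot\nabla u_l+u_l\big(\nabla\cdot D\nabla\psi+\sigma(r-\psi)\big).
\]
The two terms of order $N$ on the right are $\pm ND\chi bu_l\cos(NI)$, and they cancel. What remains has the form $\operatorname{Re}(Ae^{iNI})$, where $A$ is supported in $\supp\chi$ and bounded in $C^\infty$ uniformly in $N$. With $G=A\nabla I/(iN|\nabla I|^2)$, we have
\[
 Ae^{iNI}=\nabla\cdot(Ge^{iNI})-(\nabla\cdot G)e^{iNI}.
\]
Both $Ge^{iNI}$ and $(\nabla\cdot G)e^{iNI}$ are $O(N^{k+\alpha-1})$ in $C^{k,\alpha}$. Schauder estimates for equations in divergence form yield $\|\dot d\|_{C^{k+1,\alpha}}\le CN^{k+\alpha-1}$. Hence $\|\dot d\|_{C^{k+1,\alpha}}/\|\dot D\|_{C^k}\to0$ as $N\to\infty$. It remains to take $N=j$ and to choose $t=t_j$ small, as in the proof of Theorem \ref{thm:no}.
\end{proof}

\end{document}
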